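\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\co}{\colon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Emb}{Emb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
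\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Elastic graphs and short curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A homotopy class of maps between elastic graphs has an
  \emph{embedding energy}, defined by minimizing over maps, and two
  \emph{stretch factors}, defined by maximizing over multi-curves and
  over target graphs. D.~Thurston proved that the three agree and are
  all attained. We give a short, self-contained proof, in which nearly
  optimal maps are read off from the minimum of a quadratic polynomial
  in finitely many variables. The argument also applies to
  $p$-conformal energies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Broader context}

This paper is about the following question.

\begin{question}\label{q:main}
  Given inequalities between the curves on two elastic networks, how
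  can one build a good map from one network to the other?
\end{question}

Dylan Thurston \cite{Thu19} introduced three ways to measure a homotopy
class of maps between elastic graphs. One can test it against curves in
the domain, test it against maps out of the range, or look for a
representative of least embedding energy. His main theorem is that the
three measurements agree. It is an ingredient in his characterization of
rational maps among branched covers of the sphere \cite{Thu20}, and an
$L^p$ version is used to estimate conformal dimension \cite{PT21}. The
first two measurements are easily bounded by the third, so the real
content of the theorem is an answer to Question~\ref{q:main}.

For metric graphs the corresponding question has a simple answer, due to
White: if no curve gets longer, then there is a $1$-Lipschitz map. We
reduce the elastic question to the metric one in a single step. Put
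non-negative weights on a certain finite set of curves. Let $w$ be their
total multiplicity in the domain, and let $v$ be the total multiplicity
of their tightened images in the range. For any $\mu$ larger than the
extremal length stretch factor, choose the weights to minimize
\[
  \mu\int w^2-\int (v+1)^2 .
\]
The first-order conditions at the minimum are exactly White's hypothesis
for the metrics $\mu w\,dx$ and $(v+1)\,dy$. The resulting
$1$-Lipschitz map turns out to have embedding energy at most~$\mu$.

\subsection{Definitions and results}

We use the terminology of \cite{Thu19}.

\begin{definition}
  A \emph{graph} is a finite CW complex of dimension at most~$1$, not
  necessarily connected, with a possibly empty set of \emph{marked}
  vertices. Maps and homotopies take marked points to marked points, and
  maps are piecewise-linear (PL) unless we say otherwise. A \emph{length
  graph} $K=(\Gamma,\ell)$ has a length $\ell(e)>0$ on each edge. An
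  \emph{elastic graph} $G=(\Gamma,\alpha)$ has an elastic constant
  $\alpha(e)>0$ on each edge. Derivatives and integrals on~$G$ are taken
  in the metric that gives $e$ length $\alpha(e)$.
\end{definition}

\begin{definition}
  For a map $f\co G\to K$ from an elastic graph to a length graph, and a
  map $\psi\co G_1\to G_2$ of elastic graphs, set
  \[
    \Dir(f)\coloneqq\int_G\abs{f'}^2,\qquad
    \Fill_\psi(y)\coloneqq\sum_{x\in\psi^{-1}(y)}\abs{\psi'(x)},\qquad
    \Emb(\psi)\coloneqq\esssup_{y\in G_2}\Fill_\psi(y).
  \]
  We call $\Dir$ the \emph{Dirichlet energy} and $\Emb$ the
  \emph{embedding energy}. Their infima over homotopy classes are
  written $\Dir[f]$ and $\Emb[\psi]$, and $f$ is \emph{harmonic} if
  $\Dir(f)=\Dir[f]$.
\end{definition}

\begin{definition}
  A \emph{curve} on a graph is a map from a circle, or a map from an
  interval with both endpoints marked. A \emph{multi-curve} is a finite
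  family of curves, and a \emph{weighted multi-curve} has in addition a
  positive weight on each component. The \emph{multiplicity} $n_c(y)$ is
  the weighted number of preimages of~$y$. We say $c$ is \emph{reduced}
  if no component backtracks; components may pause or be constant.

  Every curve is homotopic to a reduced one, which is either constant or
  unique up to reparametrization. The multiplicity of the reduced
  representative of~$c$ is constant almost everywhere on each edge, and
  is denoted $n_{[c]}$. On an elastic graph, \emph{extremal length} is
  defined by
  \[
    \EL(c)\coloneqq\int_G n_c^2,\qquad
    \EL[c]\coloneqq\int_G n_{[c]}^2=\sum_e\alpha(e)\,n_{[c]}(e)^2 .
  \]
\end{definition}

\begin{definition}
  The \emph{stretch factors} of a homotopy class
  $[\phi]\co G_1\to G_2$ are
  \[
    \SF_{\Dir}[\phi]\coloneqq
      \sup_{f\co G_2\to K}\frac{\Dir[f\circ\phi]}{\Dir[f]},\qquad
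    \SF_{\EL}[\phi]\coloneqq
      \sup_{c}\frac{\EL[\phi\circ c]}{\EL[c]},
  \]
  where $K$ ranges over length graphs and $c$ over multi-curves
  on~$G_1$. Ratios with denominator zero are left out, and an empty
  supremum is~$0$.
\end{definition}

Allowing weighted multi-curves does not change $\SF_{\EL}$. Indeed, the
ratio is continuous and scale-invariant in the weights, and an integer
weight can be replaced by parallel copies.

Our goal is a new proof of the main theorem of \cite{Thu19}.

\begin{theorem}[{Thurston \cite[Theorem 1]{Thu19}}]\label{thm:main}
  Every homotopy class $[\phi]\co G_1\to G_2$ of maps between marked
  elastic graphs satisfies
  \[
    \Emb[\phi]=\SF_{\Dir}[\phi]=\SF_{\EL}[\phi].
  \]
  Moreover, all three quantities are attained, in the following sense.
  \begin{enumerate}
  \item\label{it:map} There is a PL map $\psi\in[\phi]$ with
    $\Emb(\psi)=\Emb[\phi]$.
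  \item\label{it:dir} There are a marked length graph $K$ and a PL map
    $f\co G_2\to K$ such that $f$ and $f\circ\psi$ are harmonic and
    $\Dir(f\circ\psi)/\Dir(f)=\SF_{\Dir}[\phi]$.
  \item\label{it:el} There is a weighted multi-curve $c$ on $G_1$ such
    that $c$ and $\psi\circ c$ are reduced and
    $\EL(\psi\circ c)/\EL(c)=\SF_{\EL}[\phi]$.
  \end{enumerate}
\end{theorem}

Naturally, parts (\ref{it:dir}) and (\ref{it:el}) are asserted only when
the supremum in question is not empty. The proof also expresses the
common value as the maximum of a ratio of two explicit quadratic forms
on a finite-dimensional orthant; see Equation~\eqref{eq:lambda}.

The version with general targets follows at once. For a Lipschitz map
$f$ from an elastic graph to a marked length space, let $\abs{f'}$ be
the local Lipschitz constant. Define $\Dir(f)$ as before, and $\Dir[f]$
as the infimum over homotopic Lipschitz maps.

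\begin{theorem}[{Thurston \cite[Theorem 2]{Thu19}}]\label{thm:general}
  With $[\phi]$ as above, $\Emb[\phi]$ is the supremum of
  $\Dir[f\circ\phi]/\Dir[f]$ over all marked length spaces $X$ and all
  Lipschitz maps $f\co G_2\to X$ with $\Dir[f]>0$.
\end{theorem}

\subsection{Structure of the paper}

No result from the literature is assumed beyond elementary calculus and
the topology of graphs.
\begin{itemize}
\item Section~\ref{sec:basic} proves the easy inequalities.
\item Section~\ref{sec:lip} proves White's theorem in the form we need.
\item Section~\ref{sec:emb} contains the new step,
  Proposition~\ref{prop:key}, and the proofs of
  Theorems~\ref{thm:main} and~\ref{thm:general}.
\item Appendix~\ref{sec:pq}, which is not needed for the rest, runs the
  same argument for the energies $E^p_q$ with $1<p\le q<\infty$. The
  proof for these energies is given as a sketch in \cite{Thu19}.
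\end{itemize}

\subsection{Prior and related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the
original one. It maximizes the ratio of Dirichlet energies over possibly
degenerate metrics on~$G_2$, and studies the maximizer as a fixed point
of an iteration. This requires a max-flow/min-cut theorem for homotopy
classes, a theory of Lipschitz and harmonic maps to graphs with edges of
length zero, and an induction over subgraphs for fixed points on the
boundary \cite[Sections 3--6]{Thu19}. We need none of these, and we do
not need the existence of harmonic maps in a general homotopy class.
Those tools have their own interest, and they give things that our proof
does not, such as an iterative algorithm and a layered structure for the
optimal map.

Several of our ingredients are borrowed. The inequalities of
Section~\ref{sec:basic} are from \cite{Thu19}. So is the idea of
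certifying optimality by a \emph{tight sequence} $C\to G_1\to G_2\to K$,
with lengths equal to weights times elastic constants. For networks with
two terminals, this duality goes back to Duffin \cite{Duf62}. The
argument of Section~\ref{sec:lip}, including the reduction to finitely
many curves, is White's, as written up by Francaviglia--Martino
\cite[Section 3]{FM11} and Bestvina \cite[Section 2]{Bes11}. We only
replace ratios of lengths by differences and allow marked points.
Thurston also uses White's theorem, to describe the edge lengths of maps
to a given target, and he mentions but does not pursue an approach by
Lagrange multipliers on a space of maps. Our variational problem is posed
on curves instead.

Finally, the bound $\EL(\psi\circ c)\le\EL(c)\Emb(\psi)$ is a form of
the Schur test for a positive operator. Giving up a little in the
constant in exchange for a strictly positive test function is a familiar
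device from Gagliardo's converse to that test \cite{Gag65}; see also
\cite{Sin02}. Our term ``$+1$'' is in the same spirit. The difference is
that here the operator, which is push-forward by~$\psi$, is itself one
of the unknowns.

\section{Basic notions and sub-multiplicativity}\label{sec:basic}

For a weighted multi-curve $c$ on a length graph~$K$, write
$\ell(c)\coloneqq\int_K n_c$ for its weighted length, and
$\ell[c]\coloneqq\int_K n_{[c]}$.

\begin{lemma}\label{lem:reduced}
  We have $n_c\ge n_{[c]}$ almost everywhere. Hence
  $\ell(c)\ge\ell[c]$ and $\EL(c)\ge\EL[c]$, and in each case equality
  holds if and only if $c$ is reduced.
\end{lemma}

\begin{proof}
  A PL curve can be reduced by cancelling finitely many backtracks. Each
  cancellation lowers $n_c$ on an interval and raises it nowhere.
\end{proof}

For a map $\psi\co G_1\to G_2$, a weighted multi-curve $c$ on~$G_1$, and
all but finitely many $y\in G_2$, we have
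\begin{equation}\label{eq:push}
  n_{\psi\circ c}(y)=\sum_{x\in\psi^{-1}(y)}n_c(x).
\end{equation}

\begin{proposition}\label{prop:submult}
  Let $\psi\co G_1\to G_2$ be a map of elastic graphs. Let
  $f\co G_2\to K$ and $h\co G_1\to K$ be maps to a length graph, and let
  $c$ be a weighted multi-curve on~$G_1$. Then
  \begin{align}
    \Dir(f\circ\psi)&\le\Emb(\psi)\Dir(f),\label{eq:dir}\\
    \EL(\psi\circ c)&\le\EL(c)\Emb(\psi),\label{eq:el}\\
    \ell(h\circ c)^2&\le\EL(c)\Dir(h).\label{eq:pair}
  \end{align}
\end{proposition}

\begin{proof}
  Let $\rho\ge0$ be a bounded measurable function on~$G_2$. Changing
  variables on each linear piece of~$\psi$ gives
  \begin{equation}\label{eq:rho}
    \int_{G_1}(\rho\circ\psi)^2\abs{\psi'}^2
      =\int_{G_2}\rho^2\Fill_\psi\le\Emb(\psi)\int_{G_2}\rho^2,
  \end{equation}
  where pieces on which $\psi$ is constant contribute zero. Taking
  $\rho=\abs{f'}$ gives \eqref{eq:dir}. Taking $\rho=n_{\psi\circ c}$
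  and using \eqref{eq:push}, Cauchy--Schwarz, and \eqref{eq:rho} gives
  \[
    \EL(\psi\circ c)=\int_{G_1}n_c\,(\rho\circ\psi)\abs{\psi'}
      \le\sqrt{\EL(c)\Emb(\psi)\EL(\psi\circ c)},
  \]
  which is \eqref{eq:el}. For \eqref{eq:pair}, apply Cauchy--Schwarz to
  $\ell(h\circ c)=\int_{G_1}n_c\abs{h'}$.
\end{proof}

\begin{corollary}\label{cor:easy}
  Both $\SF_{\Dir}[\phi]$ and $\SF_{\EL}[\phi]$ are at most
  $\Emb[\phi]$.
\end{corollary}

\begin{proof}
  Take infima over homotopy classes in \eqref{eq:dir}
  and~\eqref{eq:el}.
\end{proof}

\section{Straight maps and short curves}\label{sec:lip}

\subsection{Straight maps}

We first single out a class of PL maps in which we can take limits.

\begin{definition}
  A map of graphs is \emph{straight} if, on each edge, it is either
  constant, or locally injective and linear away from the preimages of
  vertices. A straight map to a length graph is
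  \emph{constant-derivative} if it has constant speed on each edge.
\end{definition}

Write $\ell(\psi(e))$ for the length of the path that $\psi$ traces
along an edge~$e$. Any map to a length graph can be \emph{pulled tight}:
it is homotopic, fixing the vertices, to a constant-derivative map, and
this increases none of the lengths $\ell(\psi(e))$.

\begin{lemma}\label{lem:compact}
  Fix metrics on two graphs, and let $\psi_k\in[\phi]$ be straight maps
  between them with uniformly bounded derivatives. Then a subsequence
  converges uniformly to a PL map $\psi\in[\phi]$. Along this
  subsequence, $\ell(\psi_k(e))\to\ell(\psi(e))$ for every edge~$e$, and
  $\Fill_{\psi_k}\to\Fill_\psi$ almost everywhere.
\end{lemma}

\begin{proof}
  Cut each edge on which $\psi_k$ is not constant at the preimages of
  vertices. This divides the domain into \emph{pieces}, each mapped
  linearly into one edge. All but the first and last piece of an edge
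  cover a whole edge of the target, so the number of pieces is bounded.
  Pass to a subsequence along which the number of pieces in each edge
  and the target edge of each piece are fixed, and the endpoints of the
  pieces and their images converge.

  By the derivative bound, if a piece shrinks to a point then so does
  its image. The limiting pieces therefore form a PL map~$\psi$, the
  convergence is uniform, and the lengths converge. Uniformly close maps
  that agree on the marked points are homotopic, so $\psi\in[\phi]$.

  Each piece contributes to $\Fill_{\psi_k}$ its speed times the
  indicator function of its image. If the image shrinks to a point, this
  tends to~$0$ almost everywhere. Otherwise the speed and the image both
  converge to those of the limiting piece.
\end{proof}

\subsection{White's theorem}

\begin{definition}
  A curve is \emph{short} if it is reduced, is not constant, and runs
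  over each \emph{oriented} edge at most once. Up to reparametrization,
  a graph has finitely many short curves.
\end{definition}

If $m$ is a function on edges and $\gamma$ is a short curve, set
$m(\gamma)\coloneqq\sum_e m(e)\,n_\gamma(e)$.

\begin{proposition}[after White]\label{prop:white}
  Let $[\phi]\co\Gamma\to K$ be a homotopy class of maps to a length
  graph, and let $m$ be a non-negative function on the edges
  of~$\Gamma$. Suppose that $\ell[\phi\circ\gamma]\le m(\gamma)$ for
  every short curve~$\gamma$. Then there is a constant-derivative map
  $\psi\in[\phi]$ with $\ell(\psi(e))\le m(e)$ for every edge~$e$.
\end{proposition}

\begin{proof}
  We may assume that $\Gamma$ has an edge. Among constant-derivative
  maps in $[\phi]$, minimize
  \[
    \delta\coloneqq\max_e\bigl(\ell(\psi(e))-m(e)\bigr).
  \]
  The minimum is attained: a minimizing sequence has bounded
  derivatives, so we can apply Lemma~\ref{lem:compact} and pull the
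  limit tight. Call an edge \emph{tense} if it achieves the maximum, and
  choose a minimizer $\psi$ with as few tense edges as possible. Suppose
  for contradiction that $\delta>0$. Then $\psi$ is not constant on any
  tense edge.

  Let $x$ be an unmarked endpoint of a tense edge. We claim that the
  images of the oriented tense edges starting at~$x$ leave $\psi(x)$ in
  at least two directions. If they all leave in one direction, slide
  $\psi(x)$ slightly in that direction and pull tight. Every tense edge
  at~$x$ gets a shorter image, and the other edges change too little to
  become tense. This lowers $\delta$ or the number of tense edges, which
  proves the claim.

  Call a path of tense edges \emph{legal} if its image under $\psi$ does
  not backtrack. A legal path does not itself backtrack, and by the
  claim it can be extended legally at any unmarked end. Take a longest
  legal path $e_1\cdots e_k$ with no repeated oriented edge. If both
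  ends are marked, let $\gamma$ be this arc. Otherwise, reversing the
  path if necessary, we can extend it legally by an edge~$e_{k+1}$. By
  maximality $e_{k+1}=e_i$ for some $i\le k$, and we let $\gamma$ be the
  loop $e_i\cdots e_k$.

  In both cases $\gamma$ is short, consists of tense edges, and has
  reduced image. Thus
  $\ell[\phi\circ\gamma]=\ell(\psi\circ\gamma)\ge m(\gamma)+\delta$,
  contrary to the hypothesis.
\end{proof}

\section{Minimizing embedding energy}\label{sec:emb}

\subsection{The stretch factor of short curves}

Fix a homotopy class $[\phi]\co G_1\to G_2$, where
$G_i=(\Gamma_i,\alpha_i)$, and let $\cS$ be the set of short curves
on~$G_1$. For $t\in\RR_{\ge0}^{\cS}$, let $c_t$ be the reduced weighted
multi-curve made of the curves $\gamma$ with $t_\gamma>0$, with
weights~$t_\gamma$. Its multiplicities before and after applying
$[\phi]$ are linear in~$t$:
\[
  w_t\coloneqq n_{c_t}=\sum_{\gamma\in\cS}t_\gamma\,n_\gamma,\qquad
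  v_t\coloneqq n_{[\phi\circ c_t]}
    =\sum_{\gamma\in\cS}t_\gamma\,n_{[\phi\circ\gamma]}.
\]
Writing $\norm{\cdot}$ for the $L^2$ norm on $G_1$ or~$G_2$, define
\begin{equation}\label{eq:lambda}
  \lambda\coloneqq\max_{t\ne0}\frac{\norm{v_t}^2}{\norm{w_t}^2}
    =\max_{t\ne0}\frac{\EL[\phi\circ c_t]}{\EL[c_t]}.
\end{equation}
The maximum exists because the ratio is scale-invariant and is
continuous on the simplex $\sum t_\gamma=1$, where $w_t\neq0$. If $\cS$
is empty, set $\lambda=0$. In all cases $\lambda\le\SF_{\EL}[\phi]$.

The heart of the proof is the following statement.

\begin{proposition}\label{prop:key}
  For every $\mu>\lambda$ there is a straight map $\psi\in[\phi]$ with
  $\Emb(\psi)\le\mu$.
\end{proposition}

Before proving it, we deduce the main theorem. The target $K$ will be a
\emph{rose}, that is, a graph with one vertex.

\begin{lemma}\label{lem:rose}
  Let $d$ be a reduced weighted multi-curve on an elastic graph
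  $G=(\Gamma,\alpha)$ with $\EL(d)>0$. Then there is a harmonic map
  $f\co G\to K$ to a marked rose with
  \[
    \Dir(f)=\ell[f\circ d]=\EL(d).
  \]
\end{lemma}

\begin{proof}
  Collapse all the vertices of~$G$, together with all the edges on which
  $n_d=0$, to a single marked point. Give each remaining edge $e$ the
  length $\alpha(e)n_d(e)$, and let $f$ be the quotient map. Then
  $\abs{f'}=n_d$, so $\Dir(f)=\ell(f\circ d)=\EL(d)$. Since $d$ crosses
  only uncollapsed edges, and distinct oriented uncollapsed edges have
  distinct images, $f\circ d$ is reduced. For any $g\in[f]$,
  Lemma~\ref{lem:reduced} and \eqref{eq:pair} now give
  \[
    \Dir(g)\ge\frac{\ell[f\circ d]^2}{\EL(d)}=\Dir(f).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
  Proposition~\ref{prop:key}]
  Choose $\mu_k\searrow\lambda$ and straight maps $\psi_k\in[\phi]$ with
  $\Emb(\psi_k)\le\mu_k$. Since $\abs{\psi_k'}\le\Emb(\psi_k)$,
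  Lemma~\ref{lem:compact} gives a PL map $\psi\in[\phi]$ with
  $\Emb(\psi)\le\lambda$. By Corollary~\ref{cor:easy},
  \[
    \lambda\le\SF_{\EL}[\phi]\le\Emb[\phi]\le\Emb(\psi)\le\lambda.
  \]
  These numbers are therefore all equal, which proves~(\ref{it:map}).

  If $\cS$ is empty, then $G_1$ is a forest with at most one marked
  point in each component, and the supremum defining $\SF_{\EL}$ is
  empty. Otherwise let $c=c_t$ achieve the maximum in \eqref{eq:lambda}.
  By \eqref{eq:el},
  \[
    \lambda\EL(c)=\EL[\psi\circ c]\le\EL(\psi\circ c)\le\lambda\EL(c).
  \]
  So equality holds, and $\psi\circ c$ is reduced by
  Lemma~\ref{lem:reduced}. This proves~(\ref{it:el}).

  Suppose $\lambda>0$. Apply Lemma~\ref{lem:rose} to $d=\psi\circ c$ to
  get a harmonic map $f\co G_2\to K$ with
  $\Dir(f)=\ell[f\circ d]=\lambda\EL(c)$. For any $h\in[f\circ\psi]$,
  the multi-curve $h\circ c$ is homotopic to $f\circ d$. So
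  \eqref{eq:pair} and \eqref{eq:dir} give
  \begin{equation}\label{eq:tight}
    \Dir(h)\ge\frac{\ell[f\circ d]^2}{\EL(c)}
      =\lambda\Dir(f)\ge\Dir(f\circ\psi).
  \end{equation}
  Hence $f\circ\psi$ is harmonic, with energy $\lambda\Dir(f)$. Together
  with Corollary~\ref{cor:easy}, this proves that
  $\SF_{\Dir}[\phi]=\lambda$ and gives~(\ref{it:dir}).

  Finally, suppose $\lambda=0$. Then $\psi$ is locally constant and
  $\SF_{\Dir}[\phi]=0$, so any harmonic $f$ of positive energy
  satisfies~(\ref{it:dir}). Lemma~\ref{lem:rose} supplies one if $G_2$
  has a short curve. If it has none, then $G_2$ is a forest with at most
  one marked point in each component. Every $\Dir[f]$ then vanishes, and
  the supremum defining $\SF_{\Dir}$ is empty.
\end{proof}

\subsection{From weights to a map}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  On the orthant $\RR_{\ge0}^{\cS}$, consider the quadratic polynomial
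  \[
    Q(t)\coloneqq\mu\norm{w_t}^2-\norm{v_t+1}^2,
  \]
  where $1$ is the constant function on~$G_2$. We have
  $\norm{v_t+1}\le\sqrt\lambda\,\norm{w_t}+\norm{1}$, and
  $\norm{w_t}\to\infty$ as $t\to\infty$ in the orthant. Since
  $\mu>\lambda$, it follows that $Q(t)\to\infty$, so $Q$ attains its
  minimum at some point~$t$. (If $\cS$ is empty, the orthant is the
  single point $t=0$.) Write $w=w_t$ and $v=v_t$, and define lengths on
  the edges of $\Gamma_1$ and $\Gamma_2$ by
  \[
    m(e)\coloneqq\mu\,\alpha_1(e)\,w(e)\ge0,\qquad
    \ell(e)\coloneqq\alpha_2(e)\bigl(v(e)+1\bigr)>0.
  \]
  For each $\gamma\in\cS$,
  \[
    \frac12\frac{\partial Q}{\partial t_\gamma}
      =\mu\int_{G_1}w\,n_\gamma-\int_{G_2}(v+1)\,n_{[\phi\circ\gamma]}
      =m(\gamma)-\ell[\phi\circ\gamma].
  \]
  At the minimum this derivative is non-negative, and it vanishes if
  $t_\gamma>0$. That is,
  \begin{equation}\label{eq:first-order}
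    \ell[\phi\circ\gamma]\le m(\gamma)\text{ for all $\gamma\in\cS$,}
    \qquad\text{with equality if $t_\gamma>0$.}
  \end{equation}

  By Proposition~\ref{prop:white}, there is a constant-derivative map
  $\psi\co\Gamma_1\to(\Gamma_2,\ell)$ in $[\phi]$ with
  $\ell(\psi(e))\le m(e)$ for every edge~$e$. If $t_\gamma>0$, then
  \[
    \ell(\psi\circ\gamma)\le m(\gamma)=\ell[\phi\circ\gamma],
  \]
  so $\psi\circ\gamma$ is reduced by Lemma~\ref{lem:reduced}. Therefore
  $n_{\psi\circ c_t}=v$ almost everywhere.

  Now regard $\psi$ as a straight map $G_1\to G_2$. Its speed on an
  edge~$e$, measured from $\alpha_1$ to~$\ell$, is at most
  $m(e)/\alpha_1(e)=\mu w(e)$. The metric $\ell$ is $v+1$ times the
  metric~$\alpha_2$. So for almost every $y\in G_2$ and every
  $x\in\psi^{-1}(y)$,
  \[
    \abs{\psi'(x)}\le\frac{\mu\,w(x)}{v(y)+1}.
  \]
  Summing over $x$ and using \eqref{eq:push}, we get
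  \[
    \Fill_\psi(y)\le\frac{\mu\,n_{\psi\circ c_t}(y)}{v(y)+1}
      =\frac{\mu\,v(y)}{v(y)+1}<\mu.\qedhere
  \]
\end{proof}

\begin{remark}
  The maximizer in \eqref{eq:lambda} also satisfies
  \eqref{eq:first-order}, with $m=\lambda\alpha_1w$ and
  $\ell=\alpha_2v$. But $v$ can vanish on some edges, and there the
  argument says nothing about $\Fill_\psi$. This is the degeneration
  that \cite{Thu19} treats with weak graphs and induction. Adding $1$
  to~$v$ removes it. Zeros of~$w$ do no harm, since $\psi$ is simply
  constant on those edges.
\end{remark}

\begin{example}
  We revisit an example from the introduction of \cite{Thu19}. Let
  $G_1$ and $G_2$ be tripods with marked ends and elastic constants
  $(1,3,3)$ and $(1,1,1)$, and let $\phi$ match up the ends. Here
  $\lambda=3/5$. For $\mu>3/5$, the conditions \eqref{eq:first-order}
  hold when the two arcs through the first leg have weight
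  $s=2/(5\mu-3)$ and the third arc has weight~$0$. This gives
  \[
    m=(2\mu s,\,3\mu s,\,3\mu s),\qquad \ell=(2s+1,\,s+1,\,s+1).
  \]
  For $\mu\le1$, the map $\psi$ sends the center of $G_1$ into the first
  leg of~$G_2$, at distance $4\mu/(5\mu+1)$ from the marked end. The
  function $\Fill_\psi$ is $4\mu/(5\mu+1)$ on that leg and
  $2\mu/(5\mu-1)$ on the other two. As $\mu\searrow3/5$ the weights blow
  up, while the maps converge to the optimal map, which has
  $\Fill_\psi\equiv3/5$.
\end{example}

\subsection{General targets}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  Let $\psi$ be the map from Theorem~\ref{thm:main}. For any Lipschitz
  map $f\co G_2\to X$ we have
  $\abs{(f\circ\psi)'}\le(\abs{f'}\circ\psi)\,\abs{\psi'}$ almost
  everywhere. So \eqref{eq:rho} gives
  $\Dir(f\circ\psi)\le\lambda\Dir(f)$, and hence
  $\Dir[f\circ\phi]\le\lambda\Dir[f]$.

  For the reverse inequality we may assume $\lambda>0$. Take $X$ to be
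  the rose~$K$ used in \eqref{eq:tight}. The lower bounds in
  Lemma~\ref{lem:rose} and \eqref{eq:tight} remain valid for Lipschitz
  maps $g$ and~$h$. They use only two facts: that
  $\ell(h\circ c)\le\int n_c\abs{h'}$ (and likewise for $g\circ d$), and
  that a reduced curve is shortest in its homotopy class. So the ratio
  for this target is still~$\lambda$.
\end{proof}

\appendix
\section{Other exponents}\label{sec:pq}

Fix $1<p\le q<\infty$, and let $a=p/(p-1)$ and $b=q/(q-1)$ be the
conjugate exponents. Keep the metrics $\alpha_1$ and $\alpha_2$ on $G_1$
and~$G_2$. Following \cite[Appendix A]{Thu19}, define
\begin{align*}
  E_p(c)&\coloneqq\norm{n_c}_a, &
  \Fill^p_\psi(y)&\coloneqq\sum_{x\in\psi^{-1}(y)}\abs{\psi'(x)}^{p-1},\\
  E^p(f)&\coloneqq\norm{f'}_p, &
  E^p_q(\psi)&\coloneqq\norm{\Fill^p_\psi}_{q/(q-p)}^{1/p},
\end{align*}
where $q/(q-p)=\infty$ if $p=q$. Define $E_q$ and $E^q$ in the same way,
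and use square brackets for infima over homotopy classes. The following
is \cite[Theorem 6]{Thu19} for this range of exponents. We do not treat
the endpoint cases $p=1$ and $q=\infty$.

\begin{theorem}\label{thm:pq}
  Every homotopy class $[\phi]\co G_1\to G_2$ contains a PL map $\psi$
  with
  \[
    E^p_q(\psi)=E^p_q[\phi]
      =\sup_c\frac{E_q[\phi\circ c]}{E_p[c]}
      =\sup_{f\co G_2\to K}\frac{E^p[f\circ\phi]}{E^q[f]}.
  \]
  If this number is positive, there are a weighted multi-curve $c$ and a
  map $f$ to a length graph with
  $\ell[f\circ\psi\circ c]=E_p(c)\,E^p_q(\psi)\,E^q(f)>0$.
\end{theorem}

\begin{proof}
  We may assume that $G_2$ has an edge. Changing variables and using
  H\"older's inequality, we get
  $\norm{(\rho\circ\psi)\,\psi'}_p\le E^p_q(\psi)\norm{\rho}_q$ in place
  of \eqref{eq:rho}. Argue as in Proposition~\ref{prop:submult}, with
  $\rho=\abs{f'}$ and $\rho=n_{\psi\circ c}^{\,b-1}$, to obtain
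  \[
    E^p(f\circ\psi)\le E^p_q(\psi)E^q(f),\quad
    E_q(\psi\circ c)\le E_p(c)E^p_q(\psi),\quad
    \ell(h\circ c)\le E_p(c)E^p(h).
  \]
  In particular, both suprema are at most $E^p_q[\phi]$.

  Now let $\lambda\coloneqq\max_{t\ne0}\norm{v_t}_b/\norm{w_t}_a$, or
  $0$ if $\cS$ is empty. For $\mu>\lambda$, the $C^1$ function
  $\mu^a\norm{w_t}_a^a-\norm{v_t+1}_b^a$ tends to infinity on the
  orthant, so it has a minimum. At the minimum, write $u=v+1$ and
  $U=\norm{u}_b$. The first-order conditions are \eqref{eq:first-order}
  for the lengths
  \[
    m=\mu^a\alpha_1w^{a-1},\qquad \ell=U^{a-b}\alpha_2u^{b-1}>0.
  \]
  As before, Proposition~\ref{prop:white} gives a straight map $\psi$
  with $n_{\psi\circ c_t}=v$ and
  \[
    \abs{\psi'(x)}\le\mu^a\,w(x)^{a-1}\,U^{b-a}\,u(y)^{1-b}
    \qquad\text{for }x\in\psi^{-1}(y).
  \]
  Put $\theta=(q-p)/(q-1)$, so that $(a-1)(p-1)=1$ and
  $(b-1)(p-1)=1-\theta$. Raising the last inequality to the power $p-1$
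  and summing over~$x$ gives
  \[
    \Fill^p_\psi\le\mu^p\,v\,U^{-\theta}u^{\theta-1}\le\mu^p(u/U)^\theta.
  \]
  If $p=q$ then $\theta=0$, and otherwise $\theta q/(q-p)=b$. In both
  cases $E^p_q(\psi)\le\mu$.

  On an edge~$e$ we have $u/U\le\alpha_2(e)^{-1/b}$, so the derivatives
  of these maps stay bounded as $\mu\searrow\lambda$. The proof of
  Lemma~\ref{lem:compact} applies equally to $\Fill^p$. With Fatou's
  lemma, it gives a PL map $\psi\in[\phi]$ with $E^p_q(\psi)\le\lambda$.
  Since $\lambda$ is at most the first supremum, $E^p_q(\psi)$,
  $E^p_q[\phi]$, and that supremum all equal~$\lambda$. If $\lambda=0$
  we are done.

  Otherwise let $c=c_t$ achieve~$\lambda$. As in the proof of
  Theorem~\ref{thm:main}, $d=\psi\circ c$ is reduced and
  $E_q(d)=\lambda E_p(c)$. Construct $f$ as in Lemma~\ref{lem:rose}, but
  with lengths $\alpha_2n_d^{b-1}$. Then
  \[
    \ell[f\circ d]=\norm{n_d}_b^b=E_q(d)E^q(f)=E_p(c)\,\lambda\,E^q(f)>0.
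  \]
  Every $g\in[f]$ satisfies $E^q(g)\ge\ell[f\circ d]/E_q(d)=E^q(f)$, and
  every $h\in[f\circ\phi]$ satisfies
  $E^p(h)\ge\ell[f\circ d]/E_p(c)=\lambda E^q(f)$. So the second
  supremum is also~$\lambda$.
\end{proof}

\end{document}
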